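\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newcommand{\kk}{\mathfrak{k}}\newcommand{\h}{\mathfrak{h}}\newcommand{\n}{\mathfrak{n}}
\newcommand{\lv}{\mathfrak{l}}\newcommand{\gl}{\mathfrak{gl}}\newcommand{\RR}{\mathfrak{R}}
\newcommand{\U}{\mathrm{U}}\newcommand{\Uh}{\overline{\mathrm{U}}(\mathfrak{h})}
\newcommand{\DR}{\mathrm{DR}}\newcommand{\F}{\mathcal{F}}
\newcommand{\hh}{\mathring{h}}\newcommand{\ct}{\mathring{t}}\newcommand{\q}{\check{\mathrm q}}
\newcommand{\dm}{\diamond}\newcommand{\ot}{\otimes}
\newcommand{\ev}{\operatorname{ev}}\newcommand{\pr}{\operatorname{pr}}
\newcommand{\al}{\alpha}\newcommand{\bt}{\beta}\newcommand{\ga}{\gamma}

\begin{document}

\begin{center}
{\Large\bf Diagonal reduction algebras of arbitrary type}
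\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We give explicit defining relations for the diagonal reduction algebra of every complex reductive Lie algebra. The relations are written uniformly in terms of the root system, and they are complete over the ring in which only the shifted coroots are inverted. For $\gl_n$ we prove that the dynamical reflection equation is complete over the same ring.
\end{abstract}

\section{Introduction}

Reduction algebras go back to Mickelsson \cite{M}. They act on those vectors of a representation which are highest with respect to a reductive subalgebra.

Let $\kk=\n_-+\h+\n_+$ be a complex reductive Lie algebra and $\mathrm A\supset\U(\kk)$ an associative algebra on which the adjoint action of $\kk$ is locally finite and semisimple. Denote by $\Uh$ and $\overline{\mathrm A}$ the localizations of $\U(\h)$ and $\mathrm A$ at all integer shifts of the coroots. The reduction algebra of $\mathrm A$ is the space $\overline{\mathrm A}/(\n_-\overline{\mathrm A}+\overline{\mathrm A}\n_+)$ with the product $a\dm b=aPb$, where $P$ is the extremal projector \cite{AST,Zh,KO1}. For $\mathrm A=\U(\kk\oplus\kk)$, with $\kk$ embedded diagonally, one obtains the {\em diagonal reduction algebra} $\DR(\kk)$. It governs the decomposition of tensor products of $\kk$-modules.

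Khoroshkin and Ogievetsky \cite{KO2} showed that $\DR(\kk)$ is defined over $\Uh$ by ordering relations of degree two. The general theory gives the coefficients only through a recursive procedure. The main theorem of \cite{KO2}, whose proof is completed in \cite{KO3}, is an explicit list of defining relations over $\Uh$ for $\kk=\gl_n$. Later the same authors collected the relations of $\DR(\gl_n)$ into a reflection equation \cite{KO4}. They proved that it is complete over the field of fractions of $\Uh$ and left open its completeness over $\Uh$.

Less is known in other types. Hartwig and Williams \cite{HW} treated the superalgebra $\mathfrak{osp}(1|2)$. Hartwig \cite{H} extended the stabilization method of \cite{KO2} and applied it to relations of weight zero for $\mathfrak{so}_8$. He lists $\gl_n$ and $\mathfrak{osp}(1|2)$ as the only cases with a known complete presentation. Baker \cite{B} recently obtained a part of the relations for $\mathfrak{sp}_{2n}$, namely the homogeneous ordering relations which come, by the braid group action, from a parabolic subalgebra.

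The main result of this paper, Theorem \ref{main}, is a complete explicit presentation of $\DR(\kk)$ over $\Uh$ for every simple, hence every reductive, Lie algebra $\kk$. It includes the orthogonal, symplectic and exceptional types. The coefficients are assembled from products over positive roots of factors of rank one; no recursion or linear system is left to solve. In contrast with the list of \cite{KO2}, our list is redundant and the degrees of its coefficients grow with the rank. Our second result, Theorem \ref{refl}, answers the question left open in \cite{KO4}.

Finding the relations amounts to writing the permutation of $\kk\ot\kk$ in the basis of $\dm$-products, that is, to computing the exchange matrix \cite{EV1} of the adjoint representation. We combine the equation of Arnaudon, Buffenoir, Ragoucy and Roche \cite{ABRR} with the Jacobi identity. This expresses almost all entries of the matrix through the Lie bracket written in the same basis, divided by linear functions. A division of this kind is familiar from Young's orthogonal form and from its analogue for the Brauer algebra, due to Nazarov \cite{N}. The bracket is then found with the help of the Zhelobenko automorphisms, a tool used for $\gl_n$ in \cite{KO3}.

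Section \ref{s2} contains general facts. The relations are listed in Section \ref{s3}, derived in Section \ref{s4} and proved to be complete in Section \ref{s5}.

\section{Reduction of the tensor algebra}\label{s2}

Fix a non-degenerate invariant symmetric form on $\kk$ and use it to identify $\h^*$ with $\h$. Let $\Delta$, $\Delta_+$, $W$ and $\rho$ be the roots, the positive roots, the Weyl group and the half-sum of positive roots. We write $\nu\geq\nu'$ if $\nu-\nu'$ is a sum of positive roots, and $\kk_\nu$ for a weight space of $\kk$. Choose root vectors with $(e_\al,e_{-\al})=1$, so that $[e_\al,e_{-\al}]=\al$, and put $E_\al=e_\al$, $F_\al=2e_{-\al}/|\al|^2$.

Elements of $\Uh$ are rational functions of $\lambda\in\h^*$. We write them in the variable $x=\lambda+\rho$ and set
\[
\hh_\al=\frac{2(x,\al)}{|\al|^2},\qquad \xi_\nu=(x,\nu)+\frac{|\nu|^2}{2},\qquad
\phi[\nu](x)=\phi(x+\nu),\qquad (w\phi)(x)=\phi(w^{-1}x).
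\]
Note that $\xi_{\bt+\ga}=\xi_\bt+\xi_\ga+(\bt,\ga)$. For a root $\al$, the element $\xi_\al=\frac12|\al|^2(\hh_\al+1)$ is invertible in $\Uh$. By \cite{AST}, for any normal (convex) order $\bt_1,\dots,\bt_l$ of $\Delta_+$,
\begin{equation}\label{proj}
P=P_{\bt_1}\cdots P_{\bt_l},\qquad
P_\al=\sum_{k\geq0}\frac{(-1)^kF_\al^kE_\al^k}{k!\,(\hh_\al+1)\cdots(\hh_\al+k)}.
\end{equation}

For a finite-dimensional weight module $V$ and a root $\al$ we define a $\Uh$-linear operator $B_\al$ on $V\ot\Uh$. Let $v$ be a vector of weight $\ga$ in an irreducible submodule for $E_\al,F_\al$ with the weights $\ga-q\al,\dots,\ga+p\al$. Then
\begin{equation}\label{B}
B_\al v=v\prod_{j=1}^p\frac{\hh_\al+q+1-j}{\hh_\al-j}.
\end{equation}
Since $F_\al^kE_\al^kv=v\prod_{j=1}^k(p-j+1)(q+j)$, the Chu--Vandermonde identity gives
\begin{equation}\label{Bsum}
B_\al v=\sum_{k}\frac{F_\al^kE_\al^kv}{k!\prod_{j=1}^k(\hh_\al-j)},\qquad
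B_\al^{-1}v=\sum_{k}\frac{(-1)^kF_\al^kE_\al^kv}{k!\prod_{j=1}^k(\hh_\al[\ga]+j)}.
\end{equation}

Let $\F$ be the reduction algebra of the smash product $T(\kk)\rtimes\U(\kk)$, where $T(\kk)$ is the tensor algebra of the adjoint module. Thus $\F=\bigoplus\F_n$ with $\F_n=\kk^{\ot n}\ot\Uh$, and $\phi v=v\,\phi[\nu]$ for $v$ of weight $\nu$. Scalar denominators always stand on the right, and linear maps are extended to $\F_n$ by right $\Uh$-linearity. We use the maps of $\kk$-modules
\[
\ev(u\ot v)=(u,v),\quad m(u\ot v)=[u,v],\quad \sigma(u\ot v)=v\ot u,\quad
\delta(u)=\sum_j[u,a^j]\ot a_j ,
\]
where $\{a_j\}$ and $\{a^j\}$ are dual weight bases of $\kk$. For $u,v\in\F_1$ put
\[
\langle u,v\rangle=\ev(u\dm v),\qquad \{u,v\}=m(u\dm v).
\]

We need four known properties of $\F$.

\begin{itemize}
\item[(a)] For weight tensors $u,v$, the difference $u\dm v-u\ot v$ is a combination of tensors $u'\ot v'$ with $v'$ of higher weight than $v$. Hence $\F$ is the tensor algebra of the $\Uh$-bimodule $\F_1$. For maps $f,f'$ of $\kk$-modules, $(f\ot f')(u\dm v)=f(u)\dm f'(v)$. In particular,
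\begin{equation}\label{cyc}
\langle u,\{v,v'\}\rangle=\langle\{u,v\},v'\rangle .
\end{equation}
Let $\pr_\nu$ be the projectors of the decomposition $\F_2=\bigoplus_\nu\F_1\dm\kk_\nu$. For $u\in\kk$ and $v\in\kk_\ga$,
\begin{equation}\label{tri}
\pr_\ga(u\ot v)=u\dm v,\qquad \pr_\nu(u\ot v)=0\quad\text{unless}\quad\nu\geq\ga .
\end{equation}

\item[(b)] Let $w=s_{i_1}\cdots s_{i_k}$ be a reduced decomposition in $W$, $\dot w$ the standard lift of $w$ to an automorphism of $\kk$, and $\bt_j=s_{i_1}\cdots s_{i_{j-1}}\al_{i_j}$. The formula
\begin{equation}\label{qw}
\q_w(v\phi)=B_{\bt_1}\cdots B_{\bt_k}(\dot wv)\,w(\phi),\qquad v\in\kk^{\ot n},\ \phi\in\Uh,
\end{equation}
defines an automorphism of the algebra $\F$. It commutes with maps of $\kk$-modules.

\item[(c)] Put $\Omega_\al(u\ot v)=[e_{-\al},u]\ot[e_\al,v]$. For $u\in\kk_\bt$ and $v\in\kk_\ga$ let
\[
D(u\ot v)=u\ot v\,\bigl(\tfrac12\xi_{\bt+\ga}-\xi_\ga\bigr)+\sum_{\al>0}\Omega_\al(u\ot v).
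\]
Then $D(u\dm v)=u\dm v\,(\frac12\xi_{\bt+\ga}-\xi_\ga)$. Equivalently, the parts $J_\nu\in\kk_{\bt-\nu}\ot\kk_{\ga+\nu}\ot\Uh$ of $u\dm v$ satisfy
\begin{equation}\label{abrr}
J_0=u\ot v,\qquad J_\nu\,(\xi_{\ga+\nu}-\xi_\ga)=\sum_{\al>0}\Omega_\al J_{\nu-\al}.
\end{equation}

\item[(d)] The product $G$ of all $B_\al$, $\al>0$, taken in a normal order, does not depend on this order. For $u\in\kk$ and $v\in\F_1$,
\begin{equation}\label{gram}
\langle u,v\rangle=(u,G^{-1}v),\qquad C:=\sum_ja^j\ot a_j=\sum_j(Ga^j)\dm a_j .
\end{equation}
\end{itemize}

Statement (a) follows by writing $P$ with the lowering operators on the left. Statement (b) is the theorem \cite{KO1} that the Zhelobenko operators are automorphisms; for a simple reflection their defining series is the first sum in \eqref{Bsum}. Statement (c) is the equation of \cite{ABRR}, related to the projector in \cite{K}. For (d) compare \cite{Zh,EV2,KO5}. We prove (c) and (d), since the precise shifts matter.

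\medskip
{\it Proof of} (c) {\it and} (d). Let $V$ be the Verma module with a generic highest weight $\lambda$ and highest vector $1_\lambda$. The value of $u\dm v$ at $\lambda$ is the class of $u\ot P(v\ot1_\lambda)$ in the space of $\n_-$-coinvariants of $\kk\ot\kk\ot V$. Let $\mathbf c$ be one half of the quadratic Casimir element, shifted by a constant so that it vanishes on $V$. On $\kk\ot V$ it multiplies $P(v\ot1_\lambda)$ by $\xi_\ga$, and
\[
\mathbf c(v\ot1_\lambda)=\xi_\ga\,v\ot1_\lambda+\sum_{\al>0}e_{-\al}([e_\al,v]\ot1_\lambda).
\]
So $1\ot\mathbf c$ induces the operator $\frac12\xi_{\bt+\ga}-D$ on the coinvariants. This proves (c).

Next, $\langle u,v\rangle=(u,v')$, where $P(v\ot1_\lambda)\equiv v'\ot1_\lambda$ modulo $\kk\ot\n_-V$. The vectors $e_{\bt_1},\dots,e_{\bt_k},e_{-\bt_{k+1}},\dots,e_{-\bt_l}$ span a subalgebra $\n_k$. Put $V_k=\n_k\U(\n_k)1_\lambda$. By the PBW theorem, $V_k$ is spanned by the non-empty monomials in $e_{-\bt_{k+1}},\dots,e_{-\bt_l}$ applied to $1_\lambda$. Thus $V_k\subset V_{k-1}$ and $V_0=\n_-V$. As $e_{\bt_k}$ preserves $V_k$ and $e_{-\bt_k}$ preserves $V_{k-1}$, the factor $P_{\bt_k}$ maps $\kk\ot V_k$ to $\kk\ot V_{k-1}$. By \eqref{Bsum} it maps $v\ot1_\lambda$ to $B_{\bt_k}^{-1}v\ot1_\lambda$ modulo $\kk\ot V_{k-1}$. Hence $v'=(B_{\bt_l}\cdots B_{\bt_1})^{-1}v$. The reverse of a normal order is normal, so $G$ is well defined and the first formula in \eqref{gram} holds. For the second one write $C=\sum c^j\dm a_j$. Since $C$ is invariant, $u\dm C=u\ot C$. Applying $\ev\ot1$ we get $\langle u,c^j\rangle=(u,a^j)$, that is, $c^j=Ga^j$. \qed

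\medskip
In (a)--(d) the adjoint module may be replaced by any finite-dimensional weight module with a non-degenerate invariant symmetric form. We shall apply these statements also to a Levi subalgebra $\lv\supset\h$ acting on $\kk$ or on $\lv$. Its product is denoted by $\dm_\lv$. For $\lv$ the variable $x$ means $\lambda+\rho_\lv$, and coefficients are compared as functions of $x$.

The assignment $u\mapsto(u,-u)$ on the generators of $T(\kk)$, together with the diagonal embedding of $\U(\kk)$, induces a homomorphism $\pi:\F\to\DR(\kk)$. Let $\iota:\F_1\to\Uh$ vanish on the root vectors and be the inclusion $\h\subset\U(\h)$ on $\h$. Write $\F_2=\mathcal S\oplus\Lambda$, where $\sigma=1$ on $\mathcal S$ and $\sigma=-1$ on $\Lambda$, and put
\[
r(X)=X-\tfrac12\,\iota m(X),\qquad X\in\Lambda .
\]

\begin{lem}\label{ker}
The map $\pi$ is onto. The elements of $\ker\pi$ of degree at most two form the module $r(\Lambda)$, and they generate the ideal $\ker\pi$.
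\end{lem}

\begin{proof}
We use two results of \cite[Section 2, (a) and (d)]{KO2}, see also \cite{Zh}. First, $\DR(\kk)$ is a free right $\Uh$-module on the image of the space of symmetric tensors. Second, it is generated over $\Uh$ by $\pi(\kk)$, subject to the weight relations and to relations of degree at most two. It remains to describe the kernel in degree at most two. The identity $[(u,-u),(v,-v)]=([u,v],[u,v])$ shows that $\pi r(\Lambda)=0$. By the first result, $\pi$ is injective on the complement $\F_0\oplus\F_1\oplus\mathcal S$ of $r(\Lambda)$.
\end{proof}

\section{Diagonal reduction algebra of a simple Lie algebra}\label{s3}

From now on, unless stated otherwise, $\kk$ is simple. Let $\theta$ be the highest root and normalize the form by $|\theta|^2=2$. The Casimir element then acts on $\kk$ by $2h^\vee$, where $h^\vee$ is the dual Coxeter number. If all roots have the same length we call them long.

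The generators of $\DR(\kk)$ are $z_\al=\pi(e_\al)$, $\al\in\Delta$, and $t_i=\pi(h_i)$, where $\{h_i\}$ is a basis of $\h$. The dual basis is $\{h^i\}$. The weight relations are
\begin{equation}\label{wt}
\phi\,z_\al=z_\al\,\phi[\al],\qquad \phi\,t_i=t_i\,\phi,\qquad\phi\in\Uh .
\end{equation}

\subsection{Root factors}

For $\al,\ga\in\Delta$ let $b_\al(\ga)$ be the product in \eqref{B} for the $\al$-string through $\ga$ in $\Delta\cup\{0\}$. Put
\[
g_\ga=\prod_{\al>0}b_\al(\ga),\qquad\text{so that}\qquad Ge_\ga=e_\ga g_\ga .
\]
Let $\bt$, $\ga$ and $\bt+\ga$ be roots, and $[e_\bt,e_\ga]=c_{\bt\ga}e_{\bt+\ga}$. Define $n^\al_{\bt\ga}\in\Uh$ by
\begin{equation}\label{nal}
[e_\bt,e_\ga]\,n^\al_{\bt\ga}=\sum_{k=0}^3
\frac{[(\operatorname{ad}F_\al)^ke_\bt,\,(\operatorname{ad}E_\al)^ke_\ga]}{k!\,(\hh_\al[\ga]+1)\cdots(\hh_\al[\ga]+k)},
\end{equation}
and set
\begin{equation}\label{NM}
N_{\bt\ga}=c_{\bt\ga}\prod_{\al>0}n^\al_{\bt\ga},\qquad
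M_{\bt\ga}=\bigl(N_{\bt+\ga,-\ga}\;g_{-\ga}\bigr)[\ga].
\end{equation}
If one of $\bt,\ga,\bt+\ga$ is not a root we put $N_{\bt\ga}=M_{\bt\ga}=0$.

For roots $\bt,\ga$ let $\Sigma_{\bt\ga}$ be the set of roots $\al$, orthogonal to $\bt$ and to $\ga$, for which $\bt+\al$ and $\ga+\al$ are roots. This set is stable under $\al\mapsto-\al$. If $(\bt,\ga)=0$, put
\begin{equation}\label{flip}
f_{\bt\ga}=\Bigl(1-\sum_{\al\in\Sigma_{\bt\ga},\ \al>0}\frac4{\hh_\al^2-1}\Bigr)
\prod_{\al>0:\ (\al,\bt)>(\al,\ga)}\frac{b_\al(\bt)\;b_\al(\ga)[\bt]}{b_\al(\bt)[\ga]\;b_\al(\ga)} .
\end{equation}
In the types $A$, $D$, $E$ these formulas become
\[
N_{\bt\ga}=c_{\bt\ga}\prod_{\al>0:\ (\al,\bt)>0>(\al,\ga)}\frac{\hh_\al[\ga]}{\hh_\al[\ga]+1},\qquad
f_{\bt\ga}=\prod_{\al>0:\ (\al,\bt)>0>(\al,\ga)}\bigl(1-\hh_\al^{-2}\bigr).
\]

\subsection{Cartan generators}

On $\h\ot\Uh$ the operator $B_\al$ is
\[
B_\al a=a+\al\,\frac{2(\al,a)}{|\al|^2\,(\hh_\al-1)},
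\]
and $B_\al^{-1}$ is obtained by changing the sign of $\hh_\al$. This makes $G^{\pm1}$ and $\q_w$ explicit on $\h\ot\Uh$.

We attach a vector $\tau_\ga\in\h\ot\Uh$ to each root $\ga$. Put $\tau_\theta=\theta$. If there are short roots, let $\theta_s$ be the highest of them. The roots $\geq\theta_s$ form a chain $\theta_s=\ga_0<\ga_1<\dots<\ga_k=\theta$, where $k=n-1,1,3,2$ for $B_n,C_n,F_4,G_2$ respectively. The tables of roots show that $\ga_1,\dots,\ga_k$ are long and that $\ga_j-\ga_i$ is a root for $i\ne j$. Put
\begin{equation}\label{taus}
\tau_{\theta_s}=\theta-\sum_{j=1}^k(\ga_j-\ga_{j-1})\prod_{i=j}^k\frac{\eta_i}{\eta_i-1},\qquad
\eta_i=\xi_{\ga_i}-\xi_{\ga_0}.
\end{equation}
For $\ga=\theta,\theta_s$ and $w\in W$ let $\tau_{w\ga}=\q_w(\tau_\ga)$. For all roots $\bt,\ga$ set
\[
\ct_\ga=\pi(\tau_\ga),\qquad \Gamma_{\bt\ga}=(\tau_\bt,G^{-1}\tau_\ga)\in\Uh .
\]
Finally, let $G'$ be the normally ordered product of the $B_\al$ with $\al>0$ and $(\al,\theta)=0$. Put
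\[
Y=\sum_i\bigl((G-G')h^i\bigr)\dm h_i,\qquad T_{w\theta}=\pi\q_w(Y).
\]
Thus $\ct_\ga$ is a linear form and $T_\ga$ a quadratic form in the $t_i$. We shall see in Section \ref{s4} that they do not depend on the choice of $w$.

\subsection{Defining relations}

In this subsection the sign $\dm$ is dropped. In a relation of weight $\mu$, the index $\nu$ runs over the roots for which $\mu-\nu$ is a root. For $\bt,\ga\in\Delta$ and $\mu=\bt+\ga$ put
\[
H^\nu_{\bt\ga}=N_{\bt,\ga-\nu}[\nu]\,M_{\ga-\nu,\nu}\quad(\nu\neq\ga),\qquad
H^\ga_{\bt\ga}=\Gamma_{\bt,-\ga}[\ga].
\]
For $\mu\ne0$ put
\begin{equation}\label{R}
R^\nu_{\bt\ga}=
\begin{cases}
f_{\bt\ga}&\text{if $\nu=\bt$ and $(\bt,\ga)=0$},\\[.4em]
\dfrac{M_{\mu-\nu,\nu}\,N_{\bt\ga}-H^\nu_{\bt\ga}}{\xi_\bt-\xi_\nu+(\bt,\ga)}&\text{otherwise}.
\end{cases}
\end{equation}
The relations fall into three types according to their weight.

\paragraph{1.} For $\bt,\ga\in\Delta$ such that $\mu=\bt+\ga$ is neither a root nor zero,
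\begin{equation}\label{r1}
z_\bt z_\ga=\sum_\nu z_{\mu-\nu}z_\nu\,R^\nu_{\bt\ga}.
\end{equation}

\paragraph{2a.} For $\bt,\ga\in\Delta$ such that $\mu=\bt+\ga$ is a root,
\begin{equation}\label{r2a}
z_\bt z_\ga=\sum_\nu z_{\mu-\nu}z_\nu\,R^\nu_{\bt\ga}
+(\ct_{-\mu}-\ct_{-\bt})\,z_\mu\frac{N_{\bt\ga}}{\xi_\ga}
+z_\mu\,(\ct_\ga-\ct_\mu)\frac{N_{\bt\ga}}{\xi_\bt[\ga]} .
\end{equation}

\paragraph{2b.} For every root $\mu$,
\begin{equation}\label{r2b}
\ct_{-\mu}z_\mu+z_\mu\ct_\mu=\sum_\nu z_{\mu-\nu}z_\nu\,M_{\mu-\nu,\nu}.
\end{equation}

\paragraph{3a.} For all $i,j$,
\begin{equation}\label{r3a}
t_it_j=t_jt_i .
\end{equation}
These relations are known in all types \cite{Zh,KO2}.

\paragraph{3b.} For every positive root $\ga$,
\begin{equation}\label{r3b}
z_{-\ga}z_\ga\,g_\ga\xi_\ga=\ct_\ga^{\,2}-(\xi_\ga-h^\vee)^2+
\sum_{\nu}z_{-\nu}z_\nu\,
\frac{\xi_\ga\,g_\ga H^\nu_{-\ga,\ga}+\xi_\nu\,g_{-\nu}[\nu]\,\Gamma_{\ga\nu}}{\xi_\ga+\xi_\nu}.
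\end{equation}

\paragraph{3c.} For every long root $\ga$,
\begin{equation}\label{r3c}
\sum_\nu z_{-\nu}z_\nu\,g_{-\nu}[\nu]\,\Gamma_{\ga\nu}
=\frac{T_\ga\,\xi_\ga+\ct_\ga^{\,2}}{\xi_\ga-1}-h^\vee(\xi_\ga-h^\vee).
\end{equation}

\medskip
Let $\RR$ be the system \eqref{r1}--\eqref{r3c}.

\begin{theorem}\label{main}
Let $\kk$ be any simple complex Lie algebra. All coefficients of $\RR$ belong to $\Uh$. The algebra $\DR(\kk)$ is generated over $\Uh$ by the elements $z_\al$ and $t_i$, with the defining relations \eqref{wt} and $\RR$.
\end{theorem}

In particular, those denominators in \eqref{R} and \eqref{r3b} which are not invertible in $\Uh$ divide the corresponding numerators. The proof occupies Section \ref{s4} and paragraphs 1--3 of Section \ref{s5}.

The reductive case follows. Decompose $\kk$ into its center and simple ideals. By \eqref{abrr}, the product of two vectors of a simple ideal is computed within this ideal, and $u\dm v=u\ot v$ in the remaining cases. By Lemma \ref{ker}, the defining relations are \eqref{wt}, the systems $\RR$ of the simple ideals, and the commutativity of all remaining pairs of generators.

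\medskip\noindent{\it Example.} Let $\kk=\mathfrak{sl}_2$, $\hh=\hh_\theta$, $z_\pm=z_{\pm\theta}$ and $t=\ct_\theta$. Then $\ct_{-\theta}=-t\,(\hh+1)/(\hh-1)$ and $T_\theta=t^2/(\hh-1)$. For $\ga=\theta$, each of \eqref{r3b} and \eqref{r3c} reduces to
\[
z_+z_-=\hh-1-\frac{t^2}{\hh-1}+z_-z_+\frac{(\hh-1)(\hh+2)}{\hh\,(\hh+1)},
\]
which is the relation 4b of \cite{KO2} for $n=2$.

\subsection{Reflection equation}

Let $\kk=\gl_n$ and $\hh_{ij}=\hh_{\varepsilon_i-\varepsilon_j}$, $\hh_{ii}=0$. Let $\hat{\mathrm R}$ be the matrix with the non-zero entries
\[
\hat{\mathrm R}^{ij}_{ij}=\hh_{ij}^{-1}\quad(i\ne j),\qquad
\hat{\mathrm R}^{ij}_{ji}=1-\hh_{ij}^{-2}\quad(i<j),\qquad
\hat{\mathrm R}^{ij}_{ji}=1\quad(i\geq j).
\]
It satisfies $\hat{\mathrm R}^2=1$. In \cite[Section 4.1]{KO4}, generators $\mathrm L^i_j\in\DR(\gl_n)$ of weight $\varepsilon_i-\varepsilon_j$ are obtained from the images of the elements $(e_{ij},0)$ by a triangular substitution, invertible over $\Uh$. It is proved there that
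\begin{equation}\label{RE}
\hat{\mathrm R}\,\mathrm L_1\hat{\mathrm R}\,\mathrm L_1-\mathrm L_1\hat{\mathrm R}\,\mathrm L_1\hat{\mathrm R}
=\hat{\mathrm R}\,\mathrm L_1-\mathrm L_1\hat{\mathrm R},\qquad \mathrm L_1=\mathrm L\ot\mathrm{Id}.
\end{equation}

\begin{theorem}\label{refl}
The weight relations and \eqref{RE} are defining relations of $\DR(\gl_n)$ over $\Uh$.
\end{theorem}

The proof is in paragraph 4 of Section \ref{s5}.

\section{Derivation of relations}\label{s4}

\paragraph{1. The exchange formula.} Let $\Omega(u\ot v)=\sum_j[a^j,u]\ot[a_j,v]$. This operator commutes with $\sigma$. The definition of $D$ gives
\begin{equation}\label{DD}
D+\sigma D\sigma=\Omega .
\end{equation}
The invariance of $C$ shows that $\delta(\kk)\subset\Lambda$ and that $\Omega(u\ot v)=-\sum_j[u,[v,a^j]]\ot a_j$. By the Jacobi identity,
\begin{equation}\label{jac}
\sigma\Omega=\Omega+\delta m .
\end{equation}
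By (a) and (d), for $u,v\in\F_1$,
\begin{equation}\label{dO}
\delta(v)=\sum_j\{v,Ga^j\}\dm a_j,\qquad \Omega(u\dm v)=-(m\ot1)\bigl(u\dm\delta(v)\bigr).
\end{equation}
Now \eqref{DD} and \eqref{jac} give $\sigma D+D\sigma=\Omega+\delta m$. Apply this to $X\in\kk_\bt\dm\kk_\ga\,\Uh$ and use (c):
\begin{equation}\label{master}
\pr_\nu(\sigma X)\,\bigl(\xi_\bt-\xi_\nu+(\bt,\ga)\bigr)=\pr_\nu\bigl(\Omega X+\delta mX\bigr).
\end{equation}
The factor on the left vanishes identically only if $\nu=\bt$ and $(\bt,\ga)=0$. By \eqref{dO}, the right hand side is known once the bracket $\{\,,\}$ is known. We compute the bracket in paragraphs 3 and 4, and treat the exceptional component in paragraph 5.

\paragraph{2. Two facts about roots.} Let $\al,\nu,\nu+\al\in\Delta$. Then
\begin{equation}\label{minus}
\Omega_\al(e_{-\nu}\ot e_\nu)=-e_{-\nu-\al}\ot e_{\nu+\al}\qquad\text{if $\al$ or $\nu+\al$ is long}.
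\end{equation}
Indeed, applying $\ev$ we see that the coefficient is $-\frac12|\al|^2p(q+1)$, where $p,q$ describe the $\al$-string through $\nu$. In both cases $p=1$ and $q+1=2/|\al|^2$.

\begin{lem}\label{good}
Let $\bt,\ga$ be roots, not both short if the type is $G_2$, and let $\ga-\bt$ be dominant. Suppose that $\bt-\nu$ and $\ga+\nu$ lie in $\Delta\cup\{0\}$ for a non-zero sum $\nu$ of positive roots. Then $\nu\in\Sigma_{\bt\ga}$ and $(\bt,\ga)\in\mathbb Z$.
\end{lem}

\begin{proof}
We have $4\geq|\bt-\nu|^2+|\ga+\nu|^2\geq|\bt|^2+|\ga|^2+2|\nu|^2$, and $\nu$ is at least as long as the shortest root. This excludes the types $A,D,E$ and forces equalities in the other types. In type $G_2$, the vector $\nu$ would be a difference of two long roots with $|\nu|^2=2/3$, which is impossible. In the types $B,C,F$ we get $|\bt|^2=|\ga|^2=|\nu|^2=1$, and the roots $\bt-\nu$, $\ga+\nu$ are long. So $\nu$ is orthogonal to $\bt$ and $\ga$. It is a root because $(\ga+\nu,\ga)>0$, and hence $\nu\in\Sigma_{\bt\ga}$. Finally, $(\bt,\ga)-1=(\bt-\nu,\ga+\nu)$ is an integer.
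\end{proof}

\paragraph{3. The bracket of root vectors.}

\begin{prop}\label{brk}
If $\bt$, $\ga$ and $\mu=\bt+\ga$ are roots, then $\{e_\bt,e_\ga\}=e_\mu N_{\bt\ga}$.
\end{prop}

\begin{proof}
Write $\{e_\bt,e_\ga\}=[e_\bt,e_\ga]\,n_{\bt\ga}$. By \eqref{proj}, the element $n^\al_{\bt\ga}$ is the same quantity for the Levi subalgebra $\lv_\al$ with the single positive root $\al$. It is non-zero, since it tends to $1$ as $\hh_\al\to\infty$. We have to show that the ratio $\kappa_{\bt\ga}=n_{\bt\ga}/\prod_{\al>0}n^\al_{\bt\ga}$ equals $1$.

Let $s$ be the reflection in a simple root $\al$. Applying $\q_s$ to the definition of $n_{\bt\ga}$, we get
\[
n_{s\bt,s\ga}\;b_\al(s\bt)[s\ga]\;b_\al(s\ga)=b_\al(s\mu)\;s(n_{\bt\ga}).
\]
By (b) for $\lv_\al$, the same identity holds for $n^\al$. The other factors are permuted: $s(n^{\al'}_{\bt\ga})=n^{s\al'}_{s\bt,s\ga}$. Hence $\kappa_{s\bt,s\ga}=s(\kappa_{\bt\ga})$.

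Next, \eqref{cyc} for $e_{-\mu},e_\bt,e_\ga$ gives $g_\mu^{-1}n_{\bt\ga}=g_\ga^{-1}n_{-\mu,\bt}[\ga]$. The same identity holds for each $n^\al$, with $b_\al$ in place of $g$. Hence $\kappa_{\bt\ga}=\kappa_{-\mu,\bt}[\ga]$.

We may therefore move the triple $(\bt,\ga,-\mu)$ by $W$ and permute it cyclically. If it contains a long root, take $\ga=\theta$. Then $n_{\bt\ga}$ and all $n^\al_{\bt\ga}$ equal $1$. Suppose that the three roots are short. In the types $B,C,F$ make $\ga-\bt$ dominant. Since $(\bt,\ga)=-1/2$, Lemma \ref{good} shows that again all these quantities equal $1$. In type $G_2$, with $\al_1$ short, we may take $\bt=-\al_1-\al_2$ and $\ga=2\al_1+\al_2$. The only $\nu>0$ for which $\bt-\nu$ and $\ga+\nu$ are weights of $\kk$ is $\al_1$. By \eqref{abrr}, $n_{\bt\ga}=n^{\al_1}_{\bt\ga}$, and the other factors equal $1$.
\end{proof}

\paragraph{4. Brackets involving $\h$.} Put $y_\ga=e_{-\ga}\dm e_\ga\,g_\ga$. By (d), this is the multiple of $e_{-\ga}\dm e_\ga$ on which $\ev$ equals $1$. By (b), $\q_wy_\ga=y_{w\ga}$. We claim that
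\begin{equation}\label{my}
m(y_\ga)=-\tau_\ga .
\end{equation}
This shows in particular that $\tau_\ga$ is well defined. It is enough to check \eqref{my} for dominant $\ga$. For $\ga=\theta$ we have $y_\theta=e_{-\theta}\ot e_\theta$. For $\ga=\theta_s$ write $y_\ga=\sum_{j=0}^ke_{-\ga_j}\ot e_{\ga_j}\,c_j$ and $S_j=c_0+\dots+c_j$. Then $S_k=1$. By \eqref{abrr} and \eqref{minus}, $c_j\eta_j=-S_{j-1}$, that is, $S_{j-1}=S_j\,\eta_j/(\eta_j-1)$. Summation by parts in $-m(y_\ga)=\sum\ga_jc_j$ gives \eqref{taus}.

From \eqref{cyc} and \eqref{my} we obtain, for $a\in\h\ot\Uh$,
\begin{equation}\label{he}
\{e_\ga,a\}=-e_\ga\,\langle\tau_\ga,a\rangle,\qquad \{a,e_\ga\}=-\langle a,\tau_{-\ga}\rangle\,e_\ga .
\end{equation}
Note that $\langle\tau_\bt,\tau_\ga\rangle=\Gamma_{\bt\ga}$.

The constant terms of the relations will come from
\begin{equation}\label{const}
m\delta=2h^\vee,\qquad \iota(\tau_\ga)=\xi_\ga-h^\vee .
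\end{equation}
The first equality gives the value of the Casimir element. To get the second, note that $\sum_{\al>0}e_{-\al}e_\al$ acts on $\kk_\ga$ by $h^\vee-\frac12(\ga,\ga+2\rho)$. So for $u\in\kk_{-\ga}$ and $v\in\kk_\ga$,
\[
\ev\bigl((D+h^\vee)(u\ot v)\bigr)=-(u,v)(\lambda,\ga)=\iota m(u\ot v).
\]
Thus $\iota m=\ev\circ(D+h^\vee)$ in weight zero. It remains to apply this to $y_\ga$, using $Dy_\ga=-y_\ga\xi_\ga$.

\paragraph{5. The exceptional component.} We prove that for orthogonal roots $\bt,\ga$,
\begin{equation}\label{exc}
\pr_\bt\sigma(e_\bt\dm e_\ga)=e_\ga\dm e_\bt\,f_{\bt\ga}.
\end{equation}
Let $w$ be the shortest element for which $w^{-1}(\ga-\bt)$ is dominant. The roots $\bt_j$ in \eqref{qw} are then the positive roots $\al$ with $(\al,\bt)>(\al,\ga)$. The automorphism $\q_w$ commutes with $\sigma$ and satisfies $\q_w\pr_\nu=\pr_{w\nu}\q_w$. So it carries \eqref{exc} for the pair $(w^{-1}\bt,w^{-1}\ga)$ to \eqref{exc} for $(\bt,\ga)$; here we use that the summands in \eqref{flip} are even in $\al$. We may thus assume that $\ga-\bt$ is dominant, and the product in \eqref{flip} is then empty.

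If $\nu\in\Sigma_{\bt\ga}$, then $|\bt|^2=|\ga|^2=|\nu|^2=1$ and $\ga+\nu$ is long. For $\nu'\ne\pm\nu$ in $\Sigma_{\bt\ga}$, the integer $(\ga+\nu,\ga+\nu')=1+(\nu,\nu')$ must equal $1$. So $\nu'-\nu$ is a long root, and $e_{\pm(\nu'-\nu)}$ commute with $e_\bt$ and $e_\ga$. In particular the positive elements of $\Sigma_{\bt\ga}$ form a chain $\nu_1<\dots<\nu_k$, possibly empty. Put $u_0=e_\bt\ot e_\ga$ and $u_j=\Omega_{\nu_j}u_0$. Since $e_\bt$ and $e_\ga$ are the middle vectors of $\nu_j$-strings of length three, $\Omega_{-\nu_j}u_j=u_0$. By \eqref{minus}, $\Omega_{\nu_j-\nu_i}u_i=-u_j$ for distinct $i,j\geq1$.

By Lemma \ref{good}, $e_\bt\dm e_\ga=u_0+\sum_{j\geq1}u_jc_j$. By the same lemma and \eqref{tri}, the only tensor products of weight vectors of total weight $\bt+\ga$ on which $\pr_\bt$ can be non-zero are the multiples of $\sigma u_0,\dots,\sigma u_k$. Write $\pr_\bt(\sigma u_j)=e_\ga\dm e_\bt\,c_j'$, so that $c'_0=1$. The recursion \eqref{abrr}, and the identity $\pr_\bt D=D\pr_\bt$ applied to $\sigma u_j$, give
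\[
c_j\,\xi_{\nu_j}=1-\sum_{0<i<j}c_i,\qquad c'_j\,\xi_{-\nu_j}=1-\sum_{0<i<j}c'_i .
\]
Hence $c_j=\xi_{\nu_j}^{-1}\prod_{0<i<j}(1-\xi_{\nu_i}^{-1})$, and $c_j'$ is given by the same formula with each $\nu_i$ replaced by $-\nu_i$. Since $\xi_{\pm\nu_i}=(1\pm\hh_{\nu_i})/2$, we have $(1-\xi_{\nu_i}^{-1})(1-\xi_{-\nu_i}^{-1})=1$. The coefficient in \eqref{exc} is therefore
\[
1+\sum_{j\geq1}c_jc_j'=1+\sum_{j\geq1}\frac1{\xi_{\nu_j}\xi_{-\nu_j}}=1-\sum_{j\geq1}\frac4{\hh_{\nu_j}^2-1},
\]
as required.

\paragraph{6. Relations of types 1 and 2.} Substituting Proposition \ref{brk}, \eqref{my} and \eqref{he} into \eqref{dO}, we get for a root $\mu$
\begin{equation}\label{de}
\delta(e_\mu)=\sum_\nu e_{\mu-\nu}\dm e_\nu\,M_{\mu-\nu,\nu}-\tau_{-\mu}\dm e_\mu-e_\mu\dm\tau_\mu .
\end{equation}
Since $r(X)=X$ for $X$ of non-zero weight, Lemma \ref{ker} gives \eqref{r2b}.

Now let $\bt,\ga\in\Delta$ and $\mu=\bt+\ga\neq0$. The second formula in \eqref{dO}, with \eqref{de} for $\delta(e_\ga)$, gives
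\begin{equation}\label{Oe}
\Omega(e_\bt\dm e_\ga)=-\sum_\nu e_{\mu-\nu}\dm e_\nu\,H^\nu_{\bt\ga}
+(\tau_{-\bt}\dm e_\mu+e_\mu\dm\tau_\ga)\,N_{\bt\ga}.
\end{equation}
The last summand is present only if $\mu\in\Delta$. Its first term arises as $\tau_{-\bt}\,g_{-\bt}^{-1}\dm e_\mu M_{-\bt,\mu}$. It has been simplified by means of the identity $(\ev\ot1)(e_\bt\dm\delta(e_\ga))=\{e_\bt,e_\ga\}$, which reads $g_{-\bt}^{-1}e_\mu M_{-\bt,\mu}=e_\mu N_{\bt\ga}$.

Insert \eqref{de} and \eqref{Oe} into \eqref{master}. The linear factor there equals $-\xi_\ga$ for $\nu=\mu$ and $\xi_\bt[\ga]$ for $\nu=0$. Together with \eqref{exc}, this shows that the right hand sides of \eqref{r1} and \eqref{r2a}, read in $\F$, are equal to $\sigma(e_\bt\dm e_\ga)$. So their coefficients lie in $\Uh$, and these relations state that $\pi(1-\sigma)(e_\bt\dm e_\ga)=0$.

\paragraph{7. Relations of type 3.} The element $h_i\ot h_j-h_j\ot h_i$ is annihilated by all $\Omega_\al$, hence by $D$. By (c) it coincides with its image under $\pr_0$, which is $h_i\dm h_j-h_j\dm h_i$. This gives \eqref{r3a}.

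For a root $\ga$, the same substitution into \eqref{dO} as above yields
\begin{align}
\Omega y_\ga&=-\sum_\nu e_{-\nu}\dm e_\nu\,g_\ga H^\nu_{-\ga,\ga}-\tau_\ga\dm\tau_\ga,\label{Oy}\\
\delta(\tau_\ga)&=-\sum_\nu e_{-\nu}\dm e_\nu\,g_{-\nu}[\nu]\,\Gamma_{\ga\nu}+\pr_0\delta(\tau_\ga).\label{dt}
\end{align}
For $X=y_\ga$ the linear factor in \eqref{master} is $-\xi_\ga-\xi_\nu$, and $\delta mX=-\delta(\tau_\ga)$. Hence, for $\nu\in\Delta\cup\{0\}$,
\begin{equation}\label{zero}
\pr_\nu\bigl(\sigma y_\ga\,\xi_\ga-\delta(\tau_\ga)\bigr)\,(\xi_\ga+\xi_\nu)
=-\pr_\nu\bigl(\Omega y_\ga\,\xi_\ga+\delta(\tau_\ga)\,\xi_\nu\bigr).
\end{equation}
Since $\xi_0=0$, the term $\pr_0\delta(\tau_\ga)$ does not occur on the right. Consider the element
\[
X_\ga=(1-\sigma)y_\ga\,\xi_\ga+\delta(\tau_\ga)\in\Lambda .
\]
By \eqref{my} and \eqref{const}, $\frac12\iota m(X_\ga)=-(\xi_\ga-h^\vee)^2$. By \eqref{Oy}--\eqref{zero}, the equality $\pi r(X_\ga)=0$ is exactly \eqref{r3b}. Its coefficients lie in $\Uh$ because $X_\ga\in\F_2$.

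It remains to compute $\pr_0\delta(\tau_\ga)$ for long $\ga$. Let $\lv$ be the centralizer of $\theta\in\h$ and $C_\lv$ its Casimir tensor. For $u,v\in\lv$, by \eqref{abrr}, the difference $u\dm v-u\dm_\lv v$ is a combination of tensors whose second factor has a weight $\nu$ with $(\nu,\theta)>0$. By \eqref{tri} it is annihilated by $\pr_0$. So (d), applied to $\kk$ and to $\lv$, gives $\pr_0(C-C_\lv)=Y$. Compare the sums
\[
C-C_\lv=\sum_{(\nu,\theta)\ne0}e_\nu\ot e_{-\nu},\qquad \delta(\theta)=\sum_\nu(\nu,\theta)\,e_\nu\ot e_{-\nu}.
\]
The terms with $\nu<0$ are annihilated by $\pr_0$, and $(\nu,\theta)\in\{0,1\}$ for positive $\nu\ne\theta$. Therefore
\[
\pr_0\delta(\theta)=Y+\pr_0(\sigma y_\theta).
\]
By \eqref{zero} with $\nu=0$, we also have $\pr_0(\sigma y_\theta)\,\xi_\theta=\pr_0\delta(\theta)+\theta\dm\theta$. Solving these two equations and applying $\q_w$, we find for $\ga=w\theta$
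\[
\pr_0\delta(\tau_\ga)=\frac{\q_w(Y)\,\xi_\ga+\tau_\ga\dm\tau_\ga}{\xi_\ga-1}.
\]
Here $\xi_\ga-1=\hh_\ga$ is invertible. The formula also shows that $\q_w(Y)$ depends only on $\ga$. By \eqref{dt} and \eqref{const}, the equality $\pi r(\delta(\tau_\ga))=0$ is \eqref{r3c}.

\section{Proofs of completeness}\label{s5}

\paragraph{1.} Let $\Lambda'\subset\Lambda$ be the right $\Uh$-module spanned by the elements which produced $\RR$:
\begin{gather*}
(1-\sigma)(e_\bt\dm e_\ga)\quad(\bt+\ga\ne0),\qquad \delta(e_\mu)\quad(\mu\in\Delta),\\
(1-\sigma)(h_i\ot h_j),\qquad X_\ga\quad(\ga>0),\qquad \delta(\tau_\ga)\quad(\ga\text{ long}).
\end{gather*}
By (a), $\F$ is the algebra with the generators $e_\al,h_i$ and the weight relations only. So, by Lemma \ref{ker}, Theorem \ref{main} follows from the equality $\Lambda'=\Lambda$.

Let $\varphi:\F_2\to\F_2/(\mathcal S\oplus\Lambda')$ be the quotient map. It satisfies $\varphi\sigma=-\varphi$. We show that $\varphi$ vanishes in each weight $\mu$. By construction,
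\begin{equation}\label{van}
\varphi(e_\bt\dm e_\ga)=0\qquad\text{for}\quad\bt,\ga\in\Delta,\ \ \bt+\ga\ne0 .
\end{equation}
This settles the weights $\mu\notin\Delta\cup\{0\}$.

\paragraph{2. Root weights.} Restrict all maps to the subspace of weight $\mu\in\Delta$. We have $\varphi\delta m=0$, so \eqref{jac} gives $\varphi\Omega=0$. Then \eqref{DD} gives $\varphi D\sigma=\varphi D$.

Put $\varphi_0=\varphi\pr_0$ and $\varphi_\mu=\varphi\pr_\mu$. By \eqref{van} and (c),
\[
\varphi=\varphi_0+\varphi_\mu,\qquad \varphi D=\tfrac12(\varphi_0-\varphi_\mu)\,\xi_\mu .
\]
The element $\xi_\mu$ is invertible. Thus $\varphi_0+\varphi_\mu$ is odd and $\varphi_0-\varphi_\mu$ is even under $\sigma$, so that $\varphi_\mu\sigma=-\varphi_0$.

Let $\al\in\Delta$ and $v\in\kk_{\mu-\al}$. By \eqref{tri}, $\varphi_\mu(e_\al\ot v)=0$ if $\al<0$, and $\varphi_0(v\ot e_\al)=0$ if $\al>0$. These two values differ only by a sign, so
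\[
\varphi_\mu(e_\al\ot v)=\varphi_0(v\ot e_\al)=0\qquad\text{for every }\al\in\Delta .
\]
The maps $\varphi_\mu D$ and $\varphi_0D$ are multiples of $\varphi_\mu$ and $\varphi_0$. Hence, by \eqref{DD},
\[
\varphi_\mu\Omega(e_\al\ot v)=\varphi_\mu D(e_\al\ot v)-\varphi_0D(v\ot e_\al)=0 .
\]
The only term of $\Omega(e_\al\ot v)$ with the first factor in $\h$ is $-\al\ot[e_\al,v]$, and $\varphi_\mu$ annihilates the other terms. If $(\al,\mu)>0$ and $v=[e_{-\al},e_\mu]$, then $[e_\al,v]$ is a non-zero multiple of $e_\mu$. So $\varphi_\mu(\al\ot e_\mu)=0$ for every root $\al$ not orthogonal to $\mu$. The span of these roots is preserved by all reflections of $W$, so it equals $\h$. Therefore $\varphi_\mu=0$, and then $\varphi_0=0$ and $\varphi=0$.

\paragraph{3. Weight zero.} We first show that the vectors $\tau_\ga$ with $\ga$ long span $\h\ot\Uh$. Their span contains $\theta$ and is stable under all $\q_w$. For $a\in\h$ and a simple root $\al$,
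\[
a-\q_{s_\al}(a)=\al\,\frac{2(\al,a)}{|\al|^2}\,\frac{\hh_\al}{\hh_\al-1}.
\]
So together with $a$ the span contains every simple root not orthogonal to $a$. The Dynkin diagram is connected, so the span contains all simple roots.

It follows that $\varphi\delta(\tau_\ga)=0$ for every root $\ga$. From $\varphi(X_\ga)=0$ we now get $\varphi(y_\ga)=0$ for $\ga>0$. By \eqref{tri}, the tensor $e_{-\ga}\ot e_\ga$ with $\ga>0$ is a combination of such elements. So $\varphi$ annihilates it, and also $e_\ga\ot e_{-\ga}$. Finally, $\h\ot\h\subset\mathcal S\oplus\Lambda'$. Thus $\varphi=0$, and Theorem \ref{main} is proved. \qed

\paragraph{4. Proof of Theorem \ref{refl}.} Since $(u,0)=\frac12(u,-u)+\frac12(u,u)$, the generators $\mathrm L^i_j$ lift to $\F_0\oplus\F_1$. The components $\ell^i_j\in\F_1$ of these lifts form a basis of $\F_1$. Put $K=\ell_1\hat{\mathrm R}\,\ell_1$. By Lemma \ref{ker}, the relations \eqref{RE} have the form $r(X)=0$, where $X\in\Lambda$ runs over the entries of $\hat{\mathrm R}K-K\hat{\mathrm R}$. Let $\Lambda''\subset\Lambda$ be the right $\Uh$-span of these entries. We have to show that $\Lambda''=\Lambda$.

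The entries of $K$ are
\[
K^{ij}_{kl}=\sum_{a,b}\ell^i_a\dm\ell^b_k\;\hat{\mathrm R}^{aj}_{bl}[\varepsilon_b-\varepsilon_k].
\]
For $j\ne l$ this is $\ell^i_l\dm\ell^j_k$ times an invertible element. The entries with $j=l$ are obtained from the products $\ell^i_a\dm\ell^a_k$ by a shift of the Cauchy matrix $\bigl(1/(\hh_{aj}+1)\bigr)$, which also appears in \cite{KO2}. Its determinant $\prod_{a<j}\hh_{aj}^2/(\hh_{aj}^2-1)$ is invertible in $\Uh$. So the entries of $K$ form a basis of $\F_2$.

Define a right $\Uh$-linear operator $\omega$ on $\F_2$ by the entrywise rule $\omega(K)=\hat{\mathrm R}K\hat{\mathrm R}$. It preserves weights, so it is left linear as well, and $\omega^2=1$. The module $\Lambda''$ is the image of $1-\omega$, hence a direct summand of $\F_2$. In the trace of $\omega$ the contributions of $\hat{\mathrm R}^{ij}_{ij}$ and $\hat{\mathrm R}^{ji}_{ji}$, $i\ne j$, cancel. Only the entries $K^{ii}_{kk}$ remain, and the trace is $n^2$. So $\Lambda''$ has rank $(n^4-n^2)/2$, which is the rank of $\Lambda$. Thus $\Lambda/\Lambda''$ is a torsion submodule of the projective module $\F_2/\Lambda''$, and it vanishes. \qed

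\begin{thebibliography}{ABRR}

\bibitem[ABRR]{ABRR} D. Arnaudon, E. Buffenoir, E. Ragoucy and Ph. Roche, {\it Universal solutions of quantum dynamical Yang--Baxter equations}, Lett. Math. Phys. {\bf 44} (1998), 201--214.

\bibitem[AST]{AST} R. M. Asherova, Yu. F. Smirnov and V. N. Tolstoy, {\it Description of a certain class of projection operators for complex semi-simple Lie algebras}, Matem. Zametki {\bf 26} (1979), 15--25.

\bibitem[B]{B} D. Baker, {\it Reduction algebras involving symplectic Lie algebras}, arXiv:2609.27116.

\bibitem[EV1]{EV1} P. Etingof and A. Varchenko, {\it Exchange dynamical quantum groups}, Comm. Math. Phys. {\bf 205} (1999), 19--52.

\bibitem[EV2]{EV2} P. Etingof and A. Varchenko, {\it Dynamical Weyl groups and applications}, Adv. Math. {\bf 167} (2002), 74--127.

\bibitem[H]{H} J. T. Hartwig, {\it Parabolic stabilization and cutting for reduction superalgebras}, arXiv:2507.21595.

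\bibitem[HW]{HW} J. T. Hartwig and D. A. Williams II, {\it Diagonal reduction algebra for $\mathfrak{osp}(1|2)$}, arXiv:2106.04380.

\bibitem[K]{K} S. Khoroshkin, {\it Extremal projector and dynamical twist}, Theoret. and Math. Phys. {\bf 139} (2004), 582--597.

\bibitem[KO1]{KO1} S. Khoroshkin and O. Ogievetsky, {\it Mickelsson algebras and Zhelobenko operators}, J. Algebra {\bf 319} (2008), 2113--2165.

\bibitem[KO2]{KO2} S. Khoroshkin and O. Ogievetsky, {\it Diagonal reduction algebras of $\gl$ type}, Funct. Anal. Appl. {\bf 44} (2010), 182--198; arXiv:0912.4055.

\bibitem[KO3]{KO3} S. Khoroshkin and O. Ogievetsky, {\it Structure constants of diagonal reduction algebras of $\gl$ type}, SIGMA {\bf 7} (2011), 064.

\bibitem[KO4]{KO4} S. Khoroshkin and O. Ogievetsky, {\it Diagonal reduction algebra and the reflection equation}, Israel J. Math. {\bf 221} (2017), 705--729; arXiv:1510.05258.

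\bibitem[KO5]{KO5} S. Khoroshkin and O. Ogievetsky, {\it Contravariant form for reduction algebras and Pieri rule}, arXiv:1707.07136.

\bibitem[M]{M} J. Mickelsson, {\it Step algebras of semi-simple subalgebras of Lie algebras}, Rep. Math. Phys. {\bf 4} (1973), 307--318.

\bibitem[N]{N} M. Nazarov, {\it Young's orthogonal form for Brauer's centralizer algebra}, J. Algebra {\bf 182} (1996), 664--693.

\bibitem[Zh]{Zh} D. P. Zhelobenko, {\it Representations of reductive Lie algebras}, Nauka, Moscow, 1994.

\end{thebibliography}

\end{document}
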